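\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\mE}{\mathbf{E}}
\newcommand{\mP}{\mathbf{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\hb}{\overline{h}}
\DeclareMathOperator{\Cov}{Cov}

\title{A Short Proof of the Edwards--Wilkinson Limit\\ for Discrete Time Harness Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Zhai's theorem that the height fluctuations of the one-dimensional harness process converge to the solution of the Edwards--Wilkinson equation. It covers i.i.d., invariant and strongly mixing initial increments, and gives both finite-dimensional and process-level convergence. The covariance of the noise term is computed by a telescoping sum, and the initial term is treated as an average of heights. The moments required of the noise drop from $4$ to $2$ for finite-dimensional convergence, and from $12$ to any $p>6$ for process-level convergence. We also reprove the classification of the ergodic invariant measures.
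\end{abstract}

\section*{Notation}
$\bP$, $\bE$ and the $L^p$ norm $\|\cdot\|_p$ refer to the noise and the initial state, and to their limits. $\mP$ and $\mE$ refer only to auxiliary random walks and their limits. The constant $C$ may change between occurrences. It does not depend on the scaling parameter $n$ or on the space-time points being compared.

\section{Introduction}

A randomly growing interface in $1+1$ dimensions is expected to belong to the Edwards--Wilkinson (EW) universality class when its macroscopic flux is linear in the slope. After time $n$ its height then fluctuates on the scale $n^{1/4}$, with correlations over distances $n^{1/2}$, and the limit solves the heat equation with additive white noise. Gaussian limits on these scales are known for independent random walks \citep{Sep05,Kum08} and for the random average process \citep{BRS06}.

The harness process of \citet{Ham67} is a lattice version of that equation. In continuous time, \citet{Hsi85} found the order of its fluctuations, and \citet{FN06} represented it through backward random walks. In discrete time, \citet{Zha15} proved the EW limit for three classes of initial increments and classified the ergodic invariant measures. That proof splits the height into a noise term and an initial term. The first is evaluated with a local central limit theorem. The second is written as a weighted sum of increments, and each class of initial data receives its own central limit argument and its own twelfth moment estimate. The mixing case relies on the theorem of \citet{PU97} for weighted sums and on a Rosenthal-type inequality. The journal article of \citet{SZ17} follows the same route. A different approach is due to \citet{Jos18}, who allows nonlinear noise coefficients and recovers the case of i.i.d.\ initial increments by coarse graining, a local limit theorem and a coupling with white noise.

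In this paper we keep Zhai's decomposition and change the treatment of both terms.
\begin{enumerate}
\item The covariance of the noise term telescopes to a difference of two expectations of the potential kernel. This kernel is a multiple of $|x|$ up to a bounded error, so the ordinary central limit theorem identifies the limit.
\item The initial term is an average of initial \emph{heights} under a probability measure, so Minkowski's inequality controls it whatever the dependence among the increments. One argument then serves all three classes, and it needs information on unweighted partial sums only.
\item Both steps bound an increment of the field by the same quantity, the square root of the mean distance between two coupled walks. A single chaining sum turns this bound into uniform convergence.
\end{enumerate}
No local limit theorem, large deviation estimate, limit theorem for weighted mixing sums or Skorokhod-space tightness criterion is needed. Besides textbook facts, we quote the inequalities of Burkholder and Davydov and the classical invariance principle for partial sums of a mixing sequence. The last is used only at time zero, before the dynamics acts.

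Several ingredients are borrowed. The potential kernel is classical \citep{Spi76}, and telescoping it is a discrete form of Tanaka's formula. Zhai and Joseph both use this kernel to bound increments. \citet{DMO20} write the variance of the stationary EW equation as an absolute first moment of Brownian motion, as we do for the covariances. The chaining is Kolmogorov's; \citet{Kum08} runs it on square grids, where we use parabolic ones. The martingale decomposition in Lemma~\ref{lem:initial} is that of \citet{McL75}. The uniqueness proof is the usual mean ergodic argument for almost invariant weights, and $\ell^1$ smoothness of the walk is also used for uniqueness by \citet{SZ17}.

Section~\ref{sec:results} defines the model and states the theorems. Section~\ref{sec:proofs} proves them. Appendix~\ref{app} proves the three facts we need about the potential kernel.

\section{The harness process and its limit theorems}\label{sec:results}

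\subsection{The model}
The following assumptions hold throughout. The probability vector $w$ on $\bZ$ has finite support and span $1$, meaning that the support lies in no set $\ell+k\bZ$ with $k\ge2$. Its mean is $\mu_1$, its variance is $\sigma_1^2>0$, and $b=-\mu_1$. The variables $\{\xi_k(x)\}_{k,x\in\bZ}$ are i.i.d.\ with mean zero and variance $\sigma_\xi^2<\infty$. Starting from $h_0$ independent of $\{\xi_k\}_{k\ge1}$, the heights evolve by
\begin{equation}\label{eq:dyn}
h_{m+1}(x)=\sum_{y}w(y)h_m(x+y)+\xi_{m+1}(x),\qquad x\in\bZ,\ m\ge0 .
\end{equation}
Let $X$ and $X'$ be independent random walks from $0$ with step law $w$, and let $w_k(x)=\mP(X_k=x)$. Iterating \eqref{eq:dyn} gives
\begin{equation}\label{eq:dual}
h_m(x)=\mE h_0(x+X_m)+F(m,x),\qquad F(m,x)=\sum_{k=1}^m\sum_y w_{m-k}(y-x)\,\xi_k(y).
\end{equation}
With $\phi(\theta)=\mE e^{i\theta X_1}$, the potential kernel of $X-X'$ is
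\begin{equation}\label{eq:a}
a(x)=\frac1{2\pi}\int_{-\pi}^{\pi}\frac{1-\cos x\theta}{1-|\phi(\theta)|^2}\,d\theta,\qquad x\in\bZ .
\end{equation}

\subsection{Invariant measures}
The increments $\eta_m(x)=h_m(x)-h_m(x-1)$ form a Markov chain on $\bR^{\bZ}$. Put
\begin{equation}\label{eq:G}
G(x)=\sum_{k\ge0}\sum_y\bigl[w_k(y-x)-w_k(y)\bigr]\xi_{-k}(y),\qquad \Delta(x)=G(x)-G(x-1),
\end{equation}
and let $\pi_c$ be the law of $\{c+\Delta(x)\}_{x\in\bZ}$.

\begin{theorem}\label{thm:inv}
The series \eqref{eq:G} converges almost surely and in $L^2$. The covariances of $\Delta$ are absolutely summable, with sum $\sigma_\xi^2/\sigma_1^2$. For each $c\in\bR$, the measure $\pi_c$ is the unique invariant law of the increment chain that is stationary and ergodic in space and has finite mean $c$.
\end{theorem}

\subsection{Height fluctuations}
Let $h_0(0)=0$, and let $\eta_0$ be a stationary sequence with mean $\mu_0$. Its strong mixing coefficient $\alpha(j)$ is the supremum of $|\bP(A\cap A')-\bP(A)\bP(A')|$ over $A\in\sigma(\eta_0(x):x\le0)$ and $A'\in\sigma(\eta_0(x):x\ge j)$. Define
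\[
\varsigma^2=\sum_{x\in\bZ}\Cov\bigl(\eta_0(0),\eta_0(x)\bigr),\qquad
\hb_n(t,r)=n^{-1/4}\Bigl\{h_{\fl{nt}}\bigl(\fl{r\sqrt n}+\fl{ntb}\bigr)-\mu_0r\sqrt n\Bigr\}.
\]

To describe the limit, take independent standard Brownian motions $\beta,\beta'$. For $u=(t,r)\in[0,\infty)\times\bR$ set $U(u)=r+\sigma_1\beta_t$ and $U'(u)=r+\sigma_1\beta'_t$. Let $Z$ be the centered Gaussian field with covariance
\begin{equation}\label{eq:covZ}
\bE Z(u)Z(v)=\frac{\sigma_\xi^2}{\sigma_1^2}\,\Gamma_1(u,v)+\varsigma^2\,\Gamma_2(u,v),
\end{equation}
where
\begin{align*}
\Gamma_1(u,v)&=\tfrac12\mE\bigl[\,|U(u)-U'(v)|-|U(u)-U(v)|\,\bigr],\\
\Gamma_2(u,v)&=\tfrac12\mE\bigl[\,|U(u)|+|U'(v)|-|U(u)-U'(v)|\,\bigr].
\end{align*}
This is the covariance in \citet{Zha15}. Indeed, the function $\Psi_\nu$ used there is $\Psi_\nu(x)=\mE(\beta_\nu-x)^+=\frac12(\mE|\beta_\nu-x|-x)$, so for $v=(s,q)$,
\[
\Gamma_1=\Psi_{\sigma_1^2(t+s)}(r-q)-\Psi_{\sigma_1^2|t-s|}(r-q),\qquad
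\Gamma_2=\Psi_{\sigma_1^2s}(-q)+\Psi_{\sigma_1^2t}(r)-\Psi_{\sigma_1^2(t+s)}(r-q).
\]

\begin{theorem}\label{thm:fdd}
Suppose that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\eta_0$ is i.i.d.\ with finite variance;
\item $\eta_0$ has law $\pi_0$;
\item for some $\delta>0$, $\ \bE|\eta_0(0)|^{2+\delta}<\infty$ and $\sum_{j\ge0}(j+1)^{2/\delta}\alpha(j)<\infty$.
\end{enumerate}
Then the series defining $\varsigma^2$ converges absolutely, and the finite-dimensional distributions of $\hb_n$ converge to those of $Z$.
\end{theorem}

\begin{theorem}\label{thm:proc}
Suppose that $\bE|\xi_0(0)|^p<\infty$ for some $p>6$, and that one of the following holds:
\begin{enumerate}[\rm(a)]
\item $\eta_0$ is i.i.d.\ with finite $p$th moment;
\item $\eta_0$ has law $\pi_0$;
\item for some $\varepsilon>0$, $\ \bE|\eta_0(0)|^{12+\varepsilon}<\infty$ and $\sum_{j\ge0}(j+1)^{10+132/\varepsilon}\alpha(j)<\infty$.
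\end{enumerate}
Then on every rectangle $Q=[0,T]\times[-R,R]$, the field $\hb_n$ converges weakly to a continuous version of $Z$ in the uniform topology. In particular it converges in the two-parameter Skorokhod space $D_2(Q)$.
\end{theorem}

These are the two theorems of \citet[Section~2.3]{Zha15} with weaker hypotheses. There, the first assumes $\bE\xi_0(0)^4<\infty$ and the second assumes $p=12$. Each case of Theorem~\ref{thm:proc} falls under the corresponding case of Theorem~\ref{thm:fdd}.

\begin{remark}\label{rem}
\begin{enumerate}
\item Let $\varphi_\nu$ be the $N(0,\nu)$ density. Since $\partial_\nu\mE|x+\beta_\nu|=\varphi_\nu(x)$, we have $\Gamma_1=\sigma_1^2\int_0^{s\wedge t}\varphi_{\sigma_1^2(t+s-2\tau)}(r-q)\,d\tau$. Hence $Z$ has the law of the mild solution of
\[
\partial_tZ=\tfrac12\sigma_1^2\,\partial_r^2Z+\sigma_\xi\dot{\mathcal W},\qquad Z(0,\cdot)=\varsigma B,
\]
with $\dot{\mathcal W}$ a standard white noise and $B$ an independent two-sided Brownian motion. The noise coefficient is printed as $\sigma_\xi/\sigma_1$ in \citet{Zha15}, but the covariance proved there is \eqref{eq:covZ}, which corresponds to $\sigma_\xi$.
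\item If $b<0$, then $\fl{ntb}$ is left-continuous in $t$, and it must be replaced by its right limit for $\hb_n$ to lie in $D_2(Q)$. The proofs apply to both conventions, since they use only that this term is an integer within distance $1$ of $ntb$.
\end{enumerate}
\end{remark}

\section{Proofs}\label{sec:proofs}

\subsection{Preparatory lemmas}
For $p\ge2$ and martingale differences $d_i$, the square function inequality of \citet{Bur73} and the triangle inequality in $L^{p/2}$ give
\begin{equation}\label{eq:burk}
\Bigl\|\sum_i d_i\Bigr\|_p^2\le C_p\Bigl\|\sum_i d_i^2\Bigr\|_{p/2}\le C_p\sum_i\|d_i\|_p^2 .
\end{equation}

\begin{lemma}\label{lem:linear}
Let $\{\zeta_i\}$ be a countable i.i.d.\ family, centered and with finite variance. All coefficient sequences below are square summable.
\begin{enumerate}[\rm(i)]
\item If $\zeta_i\in L^p$ with $p\ge2$, then $\|\sum c_i\zeta_i\|_p\le C\|\sum c_i\zeta_i\|_2$, with $C$ independent of $\{c_i\}$.
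\item Let $T_n(u)=\sum_ic_{n,i}(u)\zeta_i$ with $|c_{n,i}(u)|\le n^{-1/4}$. If the covariance function of $T_n$ converges pointwise, then the finite-dimensional distributions of $T_n$ converge to the centered Gaussian ones with the limiting covariance.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from \eqref{eq:burk}. In (ii), a fixed linear combination of values of $T_n$ has the form $\sum_ic_{n,i}\zeta_i$, with convergent variance and $|c_{n,i}|\le Cn^{-1/4}$. After discarding terms of total variance at most $1/n$, the sum is finite. Lindeberg's condition holds because
\[
\sum_ic_{n,i}^2\,\bE\bigl[\zeta_i^2;\,|c_{n,i}\zeta_i|>\epsilon\bigr]\le C\,\bE\bigl[\zeta_1^2;\,|\zeta_1|>\epsilon n^{1/4}/C\bigr]\to0 .\qedhere
\]
\end{proof}

For a lattice point $z=(m,x)$ write $V_z=x+X_m$ and $V'_z=x+X'_m$.

\begin{lemma}\label{lem:cov}
For all lattice points $z,\tilde z$,
\begin{align}
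\bE F(z)F(\tilde z)&=\sigma_\xi^2\,\mE\bigl[a(V_z-V'_{\tilde z})-a(V_z-V_{\tilde z})\bigr],\label{eq:covF}\\
\|F(z)-F(\tilde z)\|_2^2&\le C\,\mE|V_z-V_{\tilde z}|.\label{eq:incF}
\end{align}
\end{lemma}

\begin{proof}
As $a$ is even, we may take $z=(m,x)$ and $\tilde z=(\ell,y)$ with $m\ge\ell$. The walk $Y_k=x-y+X_{m-\ell+k}-X'_k$ has steps distributed as $X_1-X_1'$. By \eqref{eq:dual} and Lemma~\ref{lem:a}(i),
\[
\bE F(z)F(\tilde z)=\sigma_\xi^2\sum_{k=0}^{\ell-1}\mP(Y_k=0)=\sigma_\xi^2\sum_{k=0}^{\ell-1}\mE\bigl[a(Y_{k+1})-a(Y_k)\bigr].
\]
This telescopes to \eqref{eq:covF}, because $Y_\ell=V_z-V'_{\tilde z}$ and $Y_0$ has the law of $V_z-V_{\tilde z}$.

Since $a(0)=0$, it follows that the left side of \eqref{eq:incF} is $\sigma_\xi^2$ times
\[
\mE\bigl[a(V_z-V'_z)-a(V_z-V'_{\tilde z})\bigr]+\mE\bigl[a(V_{\tilde z}-V'_{\tilde z})-a(V_z-V'_{\tilde z})\bigr]+2\,\mE a(V_z-V_{\tilde z}).
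\]
By Lemma~\ref{lem:a}(ii) the function $a$ is Lipschitz, so each term is at most $C\,\mE|V_z-V_{\tilde z}|$.
\end{proof}

\subsection{Proofs for the invariant measures}
Only the first paragraph of this proof is used later.

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Parseval's identity gives
\begin{equation}\label{eq:pars}
\sum_y\bigl[w_k(y-x)-w_k(y)\bigr]^2=\frac1\pi\int_{-\pi}^\pi(1-\cos x\theta)\,|\phi(\theta)|^{2k}\,d\theta ,
\end{equation}
and the sum of this over $k\ge0$ is $2a(x)$. So \eqref{eq:G} is a series of independent centered terms with summable variances. It converges almost surely and in $L^2$, and
\begin{equation}\label{eq:varG}
\|G(x)-G(y)\|_2^2=2\sigma_\xi^2\,a(x-y).
\end{equation}
By polarization, $\bE\Delta(0)\Delta(x)=\sigma_\xi^2[a(x+1)+a(x-1)-2a(x)]$. Lemma~\ref{lem:a}(iii) now gives the claim about the covariances.

The sequence $\Delta$ is a shift-equivariant function of the i.i.d.\ columns $\xi_\cdot(y)$, so it is stationary and ergodic. One step of the dynamics turns the series for $c+\Delta$ into the same series with $\xi_{1-k}$ in place of $\xi_{-k}$. Thus $\pi_c$ is invariant.

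For uniqueness, let $\eta_0$ be stationary, ergodic and integrable, with mean $c$. It suffices to show that the law of $\eta_m$ tends to $\pi_c$. By \eqref{eq:dual},
\[
\eta_m(x)=\mE\eta_0(x+X_m)+\bigl[F(m,x)-F(m,x-1)\bigr].
\]
Jointly in $x$, the bracket has the law of the series for $\Delta(x)$ restricted to $k<m$. So we need only show that the first term tends to $c$ in $L^1$. At $x=1$ the quantity \eqref{eq:pars} is nonincreasing and summable in $k$, hence $o(1/k)$. As $w_m$ is supported on $O(m)$ sites, the Cauchy--Schwarz inequality gives $e_m:=\sum_y|w_m(y-1)-w_m(y)|\to0$. Comparing $w_m$ with the average of $L$ of its translates, we get
\[
\|\mE\eta_0(x+X_m)-c\|_1\le Le_m\|\eta_0(0)\|_1+\Bigl\|\frac1L\sum_{j=1}^L\eta_0(j)-c\Bigr\|_1 .
\]
Let $m\to\infty$, then let $L\to\infty$ and apply the $L^1$ ergodic theorem.
\end{proof}

\subsection{Proofs of the fluctuation limits}

\subsubsection{The initial profile}
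Put $W(x)=h_0(x)-\mu_0x$ for $x\in\bZ$, and $W_n(y)=n^{-1/4}W(\fl{y\sqrt n})$ for $y\in\bR$. The next lemma is the only place where the cases (a), (b) and (c) enter.

\begin{lemma}\label{lem:initial}
Under the hypotheses of Theorem~\ref{thm:fdd}, the series for $\varsigma^2$ converges absolutely, the finite-dimensional distributions of $W_n$ converge to those of $\varsigma B$, and
\begin{equation}\label{eq:incW}
\|W(x)-W(y)\|_p\le C|x-y|^{1/2},\qquad x,y\in\bZ,
\end{equation}
holds with $p=2$. Under the hypotheses of Theorem~\ref{thm:proc} with $p\le8$, it holds with that $p$.
\end{lemma}

\begin{proof}
\emph{Cases (a) and (b).} In case (b) we may take $W=G$. In both cases $W(x)$ is then a linear combination of centered i.i.d.\ variables with coefficients in $[-1,1]$, and
\[
W(0)=0,\qquad \|W(x)-W(y)\|_2^2=\varsigma^2|x-y|+O(1).
\]
This, and the absolute convergence of the series for $\varsigma^2$, are clear in case (a). In case (b) they follow from Theorem~\ref{thm:inv}, \eqref{eq:varG} and Lemma~\ref{lem:a}(ii). By polarization the covariance of $W_n$ tends to that of $\varsigma B$, and Lemma~\ref{lem:linear} gives the remaining claims.

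\emph{Case (c).} Let $\zeta_i=\eta_0(i)-\mu_0$ and $\chi(s)=\inf\{y\ge0:\bP(|\zeta_0|>y)\le s\}$. The theorem of \citet{DMR94} states that if a centered stationary sequence satisfies $\sum_j\int_0^{\alpha(j)}\chi(s)^2\,ds<\infty$, then its covariance series converges absolutely, with sum $\varsigma^2\ge0$, and $y\mapsto N^{-1/2}\sum_{1\le i\le Ny}\zeta_i$ converges weakly to $\varsigma B$ in $D[0,1]$.

To check the condition, let $J(s)=\#\{j\ge0:\alpha(j)>s\}$. The sum in question is $\int_0^1J\chi^2$. It is finite by H\"older's inequality, since $\int_0^1\chi^{2+\delta}=\bE|\zeta_0|^{2+\delta}$ and $\int_0^1J^{1+2/\delta}\le C\sum_j(j+1)^{2/\delta}\alpha(j)$. By stationarity the partial sums may be started at $-\fl{K\sqrt n}$ for any $K$, which gives the two-sided convergence of $W_n$. Summability of the covariances gives \eqref{eq:incW} for $p=2$.

It remains to prove \eqref{eq:incW} for $p=8$ under condition (c) of Theorem~\ref{thm:proc}. Let $\kappa=12+\varepsilon$ and $\cF_i=\sigma(\zeta_j:j\le i)$. The inequality of \citet{Dav68} states that
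\[
|\Cov(A,\zeta_k)|\le C\alpha(k)^{1-1/\lambda-1/\kappa}\|A\|_\lambda\|\zeta_k\|_\kappa
\]
for $\cF_0$-measurable $A$, $k\ge1$ and $1/\lambda+1/\kappa<1$. As $\alpha$ is nonincreasing, the hypothesis gives $\alpha(k)\le Ck^{-11\kappa/\varepsilon}$. Taking $\lambda=8/7$ and using duality, we obtain
\[
\gamma_k:=\bigl\|\bE[\zeta_k\mid\cF_0]\bigr\|_8\le C\alpha(k)^{(4+\varepsilon)/(8\kappa)}\le Ck^{-11/8},\qquad k\ge1.
\]
Put $\gamma_0=\|\zeta_0\|_8$. In $L^8$ we have $\zeta_i=\sum_{k\ge0}\bigl(\bE[\zeta_i\mid\cF_{i-k}]-\bE[\zeta_i\mid\cF_{i-k-1}]\bigr)$. For fixed $k$ the summands are martingale differences in $i$, of norm at most $2\gamma_k$. Hence \eqref{eq:burk} gives $\|\zeta_1+\dots+\zeta_N\|_8\le C\sqrt N\sum_k\gamma_k\le C\sqrt N$.
\end{proof}

\subsubsection{Finite-dimensional convergence}
For $u=(t,r)$ let $z_n(u)=(\fl{nt},\fl{r\sqrt n}+\fl{ntb})$, and set $U_n(u)=n^{-1/2}V_{z_n(u)}$ and $U'_n(u)=n^{-1/2}V'_{z_n(u)}$. Since $b=-\mu_1$,
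\begin{equation}\label{eq:Un}
U_n(u)=r+n^{-1/2}\bigl(X_{\fl{nt}}-\mu_1\fl{nt}\bigr)+O(n^{-1/2}).
\end{equation}
Therefore \eqref{eq:dual} becomes
\begin{equation}\label{eq:dec}
\hb_n=S_n+F_n+O(n^{-1/4}),\qquad S_n(u)=\mE W_n(U_n(u)),\quad F_n(u)=n^{-1/4}F(z_n(u)).
\end{equation}
Both error terms are deterministic and uniform in $u$. The fields $S_n$ and $F_n$ are independent.

Whenever \eqref{eq:incW} holds, we have $\|W_n(y)-W_n(y')\|_p\le C(|y-y'|+n^{-1/2})^{1/2}$. The inequalities of Minkowski and Jensen then give
\begin{equation}\label{eq:avg}
\bigl\|\mE W_n(A)-\mE W_n(\tilde A)\bigr\|_p\le C\bigl(\mE|A-\tilde A|+n^{-1/2}\bigr)^{1/2}
\end{equation}
for any auxiliary random variables $A,\tilde A$ that take finitely many values.

\begin{proof}[Proof of Theorem~\ref{thm:fdd}]
\emph{The noise term.} By \eqref{eq:covF} and Lemma~\ref{lem:a}(ii),
\[
\bE F_n(u)F_n(v)=\frac{\sigma_\xi^2}{2\sigma_1^2}\,\mE\bigl[\,|U_n(u)-U'_n(v)|-|U_n(u)-U_n(v)|\,\bigr]+O(n^{-1/2}).
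\]
By \eqref{eq:Un} and the central limit theorem, the two differences converge in law to $U(u)-U'(v)$ and $U(u)-U(v)$. Their second moments are bounded, so the covariance tends to $\sigma_\xi^2\sigma_1^{-2}\Gamma_1(u,v)$. The coefficients of $F_n$ lie in $[0,n^{-1/4}]$. By Lemma~\ref{lem:linear}(ii), the finite-dimensional distributions of $F_n$ tend to the centered Gaussian ones with this covariance.

\emph{The initial term.} Let $S(u)=\varsigma\,\mE B(U(u))$. This is a centered Gaussian field. Its covariance is $\varsigma^2\Gamma_2$, because $\bE B(y)B(y')=\frac12(|y|+|y'|-|y-y'|)$.

Fix finitely many points $u$, and fix $\epsilon>0$. The value $S_n(u)$ involves only the law of $U_n(u)$. By the central limit theorem and Skorokhod's representation, we may assume for each $u$ that $U_n(u)\to U(u)$ almost surely. The second moments are bounded, so $\mE|U_n(u)-U(u)|\to0$. Choose $A_u$ with finitely many values such that $\mE|U(u)-A_u|\le\epsilon$. Then \eqref{eq:avg}, and the same argument for $B$, give
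\[
\limsup_{n\to\infty}\|S_n(u)-\mE W_n(A_u)\|_2\le C\sqrt\epsilon,\qquad \|S(u)-\varsigma\,\mE B(A_u)\|_2\le\varsigma\sqrt\epsilon .
\]
Each $\mE W_n(A_u)$ is a fixed finite linear combination of values of $W_n$. By Lemma~\ref{lem:initial} these variables converge jointly in law to the variables $\varsigma\,\mE B(A_u)$. Letting $\epsilon\to0$ shows that the finite-dimensional distributions of $S_n$ converge to those of $S$.

The theorem follows from \eqref{eq:dec} and the independence of $S_n$ and $F_n$.
\end{proof}

\subsubsection{Process-level convergence}

\begin{proof}[Proof of Theorem~\ref{thm:proc}]
Decreasing $p$ if necessary, assume $6<p\le8$. Let $H_n=S_n+F_n$, $u=(t,r)$ and $v=(s,q)$. Bound the increment of $S_n$ by \eqref{eq:avg}, and that of $F_n$ by Lemma~\ref{lem:linear}(i) and \eqref{eq:incF}. Together with \eqref{eq:Un}, this gives
\begin{equation}\label{eq:holder}
\|H_n(u)-H_n(v)\|_p^2\le C\bigl(\mE|U_n(u)-U_n(v)|+n^{-1/2}\bigr)\le C\bigl(|t-s|^{1/2}+|r-q|+n^{-1/2}\bigr).
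\end{equation}
By Theorem~\ref{thm:fdd} and Fatou's lemma, $Z$ satisfies the last bound without the term $n^{-1/2}$. Being Gaussian, it has a continuous version by Kolmogorov's criterion.

Let $\tau_k(t,r)=(4^{-k}\fl{4^kt},\,2^{-k}\fl{2^kr})$, and let $L$ be the least integer with $2^L\ge\sqrt n$. For $0\le\ell\le L$ write $H_n-H_n\circ\tau_\ell=\sum_{k=\ell}^LI_k$, where
\[
I_k=H_n\circ\tau_{k+1}-H_n\circ\tau_k\quad(k<L),\qquad I_L=H_n-H_n\circ\tau_L .
\]
By \eqref{eq:holder}, $\|I_k(u)\|_p\le C2^{-k/2}$. As $u$ ranges over $Q$, $I_k(u)$ runs through at most $C8^k$ random variables. For $k<L$ this is because $I_k(u)$ is determined by $\tau_{k+1}u$. For $k=L$ it is determined by $\tau_Lu$ and the lattice point $z_n(u)$, which lies within a bounded distance of $z_n(\tau_Lu)$. Bounding a maximum of $p$th powers by their sum, and using $p>6$, we get
\begin{equation}\label{eq:chain}
\Bigl\|\sup_Q|H_n-H_n\circ\tau_\ell|\Bigr\|_p\le C\sum_{k\ge\ell}8^{k/p}2^{-k/2}\le C\,2^{-\ell(1/2-3/p)} .
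\end{equation}

Let $f$ be a bounded Lipschitz function on $\ell^\infty(Q)$. Each field below takes values in $C(Q)$ or in a finite-dimensional subspace, so it is Borel measurable. For fixed $\ell$, the field $H_n\circ\tau_\ell$ is a linear function of the values of $H_n$ at finitely many fixed points. Hence $\bE f(H_n\circ\tau_\ell)\to\bE f(Z\circ\tau_\ell)$ by Theorem~\ref{thm:fdd}. With \eqref{eq:dec} and \eqref{eq:chain}, this yields
\[
\limsup_{n\to\infty}\bigl|\bE f(\hb_n)-\bE f(Z)\bigr|\le C\,2^{-\ell(1/2-3/p)}+\bigl|\bE f(Z\circ\tau_\ell)-\bE f(Z)\bigr| .
\]
The right side tends to $0$ as $\ell\to\infty$, since $Z$ is continuous. This proves weak convergence in the uniform topology. The Skorokhod distance is at most the uniform distance, so convergence in $D_2(Q)$ follows.
\end{proof}

\appendix
\section{The potential kernel}\label{app}
The following facts are classical. We include the proof to keep the paper self-contained.

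\begin{lemma}\label{lem:a}
The integral \eqref{eq:a} is finite, and:
\begin{enumerate}[\rm(i)]
\item $\mE a(x+X_1-X'_1)-a(x)=\mathbf 1\{x=0\}$;
\item $a(x)=|x|/(2\sigma_1^2)+O(1)$ uniformly on $\bZ$, and hence $|a(x)-a(y)|\le C|x-y|$;
\item $\sum_x[a(x+1)+a(x-1)-2a(x)]$ converges absolutely to $1/\sigma_1^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w$ has span $1$, the even trigonometric polynomial $1-|\phi(\theta)|^2$ vanishes only on $2\pi\bZ$. Near $0$ it equals $\sigma_1^2\theta^2+O(\theta^4)$. Therefore
\[
g(\theta)=\frac{1-\cos\theta}{1-|\phi(\theta)|^2}
\]
extends to a smooth, even, $2\pi$-periodic function with $g(0)=1/(2\sigma_1^2)$. In particular $|g(\theta)-g(0)|\le C(1-\cos\theta)$. Now
\[
a(x)=\frac1{2\pi}\int_{-\pi}^\pi\frac{1-\cos x\theta}{1-\cos\theta}\,g(\theta)\,d\theta ,
\]
and the fraction equals $|\sum_{j=1}^{|x|}e^{ij\theta}|^2$, whose mean over $[-\pi,\pi]$ is $|x|$. Replacing $g(\theta)$ by $g(0)$ changes the integral by $O(1)$. This proves finiteness and (ii).

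For (i), use $\mE\cos\bigl((x+X_1-X_1')\theta\bigr)=|\phi(\theta)|^2\cos x\theta$ in \eqref{eq:a}. The left side becomes $\frac1{2\pi}\int_{-\pi}^\pi\cos x\theta\,d\theta$. Finally, the terms in (iii) are the Fourier coefficients of the smooth function $2g$, so they sum absolutely to $2g(0)$.
\end{proof}

\end{document}
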